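\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathcal E}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\pa{\partial}
\def\hSC{\widehat{SC}}
\def\br{\mathbf r}
\def\bs{\mathbf s}
\def\End{\operatorname{End}}
\def\Str{\operatorname{Str}}
\def\str{\operatorname{str}}
\def\Res{\operatorname{Res}}
\def\ad{\operatorname{ad}}
\def\II{\mathrm{II}}

\begin{document}

\title{A Getzler calculus on the leaf space of a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): 47G30, 53C12, 58J42. Key words: foliations, Getzler rescaling, residue cocycle.}

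\begin{abstract}
Benameur and Heitsch stated a composition theorem for asymptotic pseudodifferential operators (A$\Psi$DOs) on transversely spin foliations. We show that with the Riemannian exponential map it holds exactly when the leaves are totally geodesic, and that with an adapted exponential map it holds for every foliation and every transverse Clifford module. We then prove a composition theorem in which only the transverse directions are rescaled. This calculus contains the convolution algebra of the foliation. For Riemannian foliations it also contains the rescaled square of the transverse Dirac operator, whether or not the normal bundle is integrable. As an application we compute the residue cocycle of Kordyukov's spectral triple for every transversely oriented Riemannian foliation of even codimension on a closed manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

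Getzler's proof of the local index theorem \cite{Getz} rests on a composition formula. Once Clifford multiplication by a $k$-form is given order $k$, the leading symbol of a product of operators is a product of their leading symbols twisted by curvature. Block and Fox \cite{BF} recast this as a calculus of A$\Psi$DOs, which are families depending on a parameter $t\to0$. Benameur and Heitsch \cite{BH17} carried the construction to a foliated manifold $(M,F)$ whose normal bundle $\nu$ is spin. Their symbols have a bidegree $(m,\ell)$, where $\ell$ is an order along the leaves. Their main result, \cite[Theorem 6.1]{BH17}, asserts that a product of A$\Psi$DOs is an A$\Psi$DO, with leading symbol
\begin{equation}\label{star1}
(a_0\star b_0)(z,\xi)=e^{-\frac14\Omega_\nu(\pa_\xi,\pa_{\xi'})}\,a_0(z,\xi)\wedge b_0(z,\xi')\big|_{\xi'=\xi}.
\end{equation}
Here $\Omega_\nu$ is the curvature of $\nu$, and we have suppressed a redundant variable; see Remark \ref{compare}.

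The intended application is to the transverse Dirac operator $D$ and the spectral triple $(C_c^\infty(G),L^2,D)$ of Kordyukov \cite{K97}, where $G$ is the holonomy or monodromy groupoid. For this purpose the calculus has two limitations. It does not contain $C_c^\infty(G)$, since its kernels concentrate on the diagonal. Also, the symbol of $D^2$ has a term of grading three unless $\nu$ is integrable. Accordingly, the Connes--Chern character is computed in \cite{BH19} for integrable $\nu$, and the general case is handled there by passing to a different spectral triple on a transversal.

In this paper we find the exact hypotheses for the composition theorem, and we prove a second composition theorem which has neither limitation. We work at two scales. At \emph{scale I}, that of \cite{BH17}, every derivative is multiplied by $t$. At \emph{scale II}, only the transverse derivatives are. No spin structure is assumed.

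Call a connection on $TM$ \emph{adapted} if its geodesics which start tangent to a leaf stay in that leaf. Every foliation has one. Call $\Omega_\nu$ \emph{basic} if $\Omega_\nu(Y,\cdot)=0$ for all $Y\in TF$. In the symbol class $SC^{m,\ell}$ the Clifford degree counts towards $m$, and in $\hSC^{m,\ell}$ it counts towards $\ell$. The two families of classes have the same union.

\medskip\noindent
{\bf Theorem \ref{mainI}} [scale I].
{\em Let $F$ be a foliation of bounded geometry.
\begin{enumerate}
\item For an adapted connection, A$\Psi$DOs with symbols in $\hSC^{m,\ell}$ and $\hSC^{m',\ell'}$ have a product with symbol in $\hSC^{m+m',\ell+\ell'}$ and leading symbol \eqref{star1}.
\item The same holds for the classes $SC^{m,\ell}$ if and only if $\Omega_\nu$ is basic.
\item For the Levi-Civita connection, which is the one used in \cite{BH17}, A$\Psi$DOs are closed under composition if and only if the leaves are totally geodesic.
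\end{enumerate}}

\medskip
So \cite[Theorem 6.1]{BH17} is not correct as stated, and part (1) repairs it for all foliations.

\medskip\noindent
{\bf Theorem \ref{mainII}} [scale II].
{\em Suppose that $M$ is closed, that $\Omega_\nu$ is basic, and that $G$ acts on the Clifford module by parallel transport. Then A$\Psi$DOs of types $(m,\ell)$ and $(m',\ell')$ have a product of type $(m+m',\ell+\ell')$, with leading symbol
\begin{equation}\label{star2}
(a_0\star b_0)(\gamma,\eta)=\int_{\gamma_1\gamma_2=\gamma}e^{-\frac14\Omega_\nu(\pa_\eta,\pa_{\eta'})}\,a_0(\gamma_1,\eta)\wedge(\gamma_1\cdot b_0)(\gamma_2,\eta')\big|_{\eta'=\eta},
\end{equation}
where $\gamma\in G$ and $\eta\in\nu^*$. The calculus contains $C_c^\infty(G)$. The hypothesis on $\Omega_\nu$ cannot be removed.}

\medskip
For a Riemannian foliation $\Omega_\nu$ is basic, and $t^2D^2$ belongs to this calculus. Its leading symbol is $|\eta|^2+\Theta$, where $\Theta$ is a leafwise differential operator that records the non-integrability of $\nu$.

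\medskip\noindent
{\bf Theorem \ref{cocycle}.}
{\em For a transversely oriented Riemannian foliation of even codimension on a closed manifold, the Connes--Moscovici residue cocycle of $(C_c^\infty(G),L^2,D)$ is
\begin{equation}\label{JLO}
\phi_k(f_0,\dots,f_k)=\int_{\Delta_k}\tau\big(f_0\,e^{-s_0\Theta}\,d_Hf_1\,e^{-s_1\Theta}\cdots d_Hf_k\,e^{-s_k\Theta}\big)\,ds .
\end{equation}
Here $\Delta_k$ is the standard simplex, $d_H$ is the horizontal differential, and $\tau$ is the fixed point integral \eqref{tau} over the space of loops in $G$.}

\medskip
This removes the integrability hypothesis of \cite{BH19} without changing the spectral triple. It also exhibits terms from loops with non-trivial holonomy, carried by submanifolds of lower dimension, which do not appear in the formula of \cite{BH19}. We do not treat the hypoelliptic operator which \cite{CM95} attaches to a non-Riemannian foliation.

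Several ingredients come from earlier work. The use of holonomy charts and bifiltered symbols follows \cite{K97}. Rescaling only the transverse variables is the method of Bismut's families index theorem \cite{Bi86}, and of adiabatic limits on foliations \cite{K99}. A foliated exponential map is used in \cite{BH19} for Riemannian foliations with integrable $\nu$. That Getzler's product comes from spin holonomy around small triangles is also the point of view of \cite{HY}. The pair $(d_H,\Theta)$ is Connes' \cite{C86}, and the shape of \eqref{JLO} is Gorokhovsky's formula for the character of a generalized cycle \cite{Go99}. The fixed point computation adapts the local equivariant index theorem \cite[Chapter 6]{BGV}; see \cite{PW} for the residue cocycle of a group of isometries.

\section{Symbols at two scales}

Let $F$ have dimension $p$ and even codimension $q$, and set $n=p+q$. Let $\nu=TF^\perp$, and identify $\nu^*$ with the annihilator of $TF$. Fix a metric connection $\nabla^\nu$, and a Hermitian Clifford module $\E$ over $\nu^*$ with Clifford connection $\nabla$. Our convention is $c(v)^2=-|v|^2$. If $\W$ is the commutant of the Clifford action, then $c:\wedge\nu^*\otimes\W\to\End\E$ is a linear isomorphism. Locally $\E=S\otimes W$, where $S$ is the spinor bundle of $\nu^*$. The curvature of $\nabla$ is
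$$
\tfrac12c(\Omega_\nu(X,Y))+\Omega_W(X,Y),\qquad \Omega_\nu(X,Y)\in\wedge^2\nu^*,\quad\Omega_W(X,Y)\in\W .
$$
The form $\Omega_\nu$ is basic exactly when $\nabla^\nu$ is locally pulled back from a transversal.

By bounded geometry we mean that there is a uniformly locally finite foliated atlas, with a Lebesgue number, in which the transition maps and all our data are $C^\infty$-bounded. Local estimates are then uniform on $M$. (For odd $q$, Sections 2--5 apply with $\nu^*\oplus\R$ as the bundle acting on $\E$.)

Write $z=(x,y)\in\R^p\times\R^q$ for foliated coordinates, $X=(X_F,X_\nu)$ for vectors, and $\xi=(\zeta,\eta)$ for covectors. For $0\le t\le1$ set
$$
\begin{array}{llll}
\text{scale I:}& h=t,&\varepsilon=1,&\varrho=\lambda^{-1};\\
\text{scale II:}& h=1,&\varepsilon=t,&\varrho=\lambda/\Lambda;
\end{array}
$$
where $\lambda=(1+|\zeta|^2)^{1/2}$ and $\Lambda=(1+|\eta|^2+\varepsilon^2|\zeta|^2)^{1/2}$. Put $\delta\xi=(h\zeta,t\eta)$. At both scales
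\begin{equation}\label{weights}
\varepsilon\lambda\le\Lambda,\qquad\Lambda^{-1}\le\varrho,\qquad t\varrho\le1 .
\end{equation}

\begin{definition}
The space $S^{m,\ell}$ consists of the smooth matrix functions $a(z,\xi,t)$ such that, for all $k,\beta,\beta',\beta''$,
\begin{equation}\label{est}
|\pa_t^k\pa_\eta^\beta\pa_\zeta^{\beta'}\pa_z^{\beta''}a|\le C\,\Lambda^{m-|\beta|}\lambda^{\ell-|\beta'|}\varrho^k .
\end{equation}
Such a symbol defines the operator $u\mapsto\int K_a(z,z'-z)u(z')\,dz'$, where
$$
K_a(z,X)=(2\pi)^{-n}\int e^{-i\langle X,\xi\rangle}a(z,\delta\xi,t)\,d\xi .
$$
The \emph{leading symbol} is $a_0=a|_{t=0}$. At scale II we regard $a_0$ as the family of leafwise operators $a_0(x,y,D_x,\eta)$, parametrized by $(y,\eta)$.
\end{definition}

At scale I, Taylor's formula gives $a\sim\sum t^ka_k$ with $a_k\in S^{m,\ell-k}$. We call $a$ \emph{flat} if all the $a_k$ vanish. A family of uniformly supported smooth kernels is \emph{negligible} if it is $O(t^\infty)$ together with all its space derivatives. The following lemma is proved in the appendix.

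\begin{lemma}\label{scalar}
Let $a\in S^{m,\ell}$ and $b\in S^{m',\ell'}$. All the operations below are continuous in the symbols.
\begin{enumerate}
\item[(a)] We have $X_\nu K_a=tK_{-i\pa_\eta a}$ and $X_FK_a=hK_{-i\pa_\zeta a}$. At scale I, $tS^{m,\ell-1}\subset S^{m,\ell}$. At scale II, $tS^{m-1,\ell+1}\subset S^{m,\ell}$. At both scales, $tS^{m-1,\ell}\subset S^{m,\ell}$.

\item[(b)] For $\psi\in C_c^\infty(\R^{3n})$ there is $r\in S^{m+m',\ell+\ell'}$ with
$$
\int\psi(z,z_1,z_2)K_a(z,z_1-z)K_b(z_1,z_2-z_1)\,dz_1=K_r(z,z_2-z).
$$
At scale I, $r_0=\psi(z,z,z)a_0b_0$. At scale II, $r_0$ is the leafwise composition of $a_0$ and $b_0$, with $\psi|_{y=y_1=y_2}$ inserted in the integral.

\item[(c)] If $\chi(z,X)$ is $C^\infty$-bounded, then $\chi K_a=K_{a'}$ with $a'\in S^{m,\ell}$. If $\chi=0$ for small $|X|$, then $a'\in S^{m,-\infty}$, and at scale I it is flat. If $\chi=0$ for small $|X_\nu|$, then $\chi K_a$ is smooth and $O(t^\infty)$ with all its space derivatives.

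\item[(d)] Let $\phi(z)$ and $\kappa(z,X)$ be smooth, with $\pa_X\kappa$ invertible, $\kappa(z,0)=0$ and
\begin{equation}\label{flag}
\kappa_\nu(z,X_F,0)=0 .
\end{equation}
If $\chi$ has compact support close enough to $X=0$, then
$$
\chi\,|\det\pa_X\kappa|\,K_a(\phi(z),\kappa(z,X))=K_{a'}(z,X),\qquad a'\in S^{m,\ell}.
$$
At scale I, the leading symbol transforms by $\pa_X\kappa(z,0)$. At scale II, if $\kappa_\nu$ depends only on $(y,X_\nu)$, it transforms by the induced changes of the plaque coordinates and of $\eta$. At scale II with $\ell=-\infty$, we may drop the condition $\kappa_F(z,0)=0$ and let $\chi$ be supported near any point $X=(X_F,0)$.
\end{enumerate}
\end{lemma}

For compactly supported kernels, these operators and their transposes are bounded on $C^\infty$, uniformly in $t$, as one sees by taking Fourier transforms. So the negligible families form an ideal.

\section{Composition of Getzler kernels}

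Fix an adapted connection on $TM$. One choice is $\nabla^F\oplus\nabla^\nu$, where $\nabla^F$ is the projection of the Levi-Civita connection to $TF$. At scale II we always assume that $\Omega_\nu$ is basic.

We work in a small foliated chart, with an orthonormal frame $e^1,\dots,e^q$ of $\nu^*$. When $\Omega_\nu$ is basic we take the frame parallel along the plaques. Let $\T(z,z'):S_{z'}\to S_z$ be parallel transport. At scale I it is taken along the geodesic from $z$ to $z'$, run backwards. At scale II it is taken along the coordinate segment between $y$ and $y'$ in the transversal.

\begin{definition}
Let $a=\sum_Ie^I\otimes a_I$, where the $a_I$ are $\End W$-valued. We write $a\in SC^{m,\ell}$ if each $a_I\in S^{m-|I|,\ell}$. At scale I we write $a\in\hSC^{m,\ell}$ if each $a_I\in S^{m,\ell-|I|}$. The \emph{Getzler kernel} of $a$ is
$$
\mathbf K_a(z,z')=\sum_It^{|I|}\,c(e^I)\T(z,z')\otimes K_{a_I}(z,z'-z).
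$$
\end{definition}

At scale I we have $SC^{m,\ell}\subset\hSC^{m,\ell}\subset SC^{m+q,\ell}$. A subscript $[j]$ will denote the component of exterior degree $j$.

\begin{proposition}\label{local}
A product of Getzler kernels with small compact supports is a Getzler kernel, and the bidegrees add, in each of the following cases:
\begin{enumerate}
\item[(i)] scale I, classes $\hSC$, any $\Omega_\nu$;
\item[(ii)] scale I, classes $SC$, $\Omega_\nu$ basic;
\item[(iii)] scale II, classes $SC$, $\Omega_\nu$ basic.
\end{enumerate}
The product is continuous in the symbols. Its leading symbol is \eqref{star1} in cases (i) and (ii). In case (iii) it is given by the same formula, with $\eta$ in place of $\xi$ and with the coefficients composed as leafwise operators.
\end{proposition}

\begin{proof}
Put $X=z_1-z$ and $Y=z_2-z_1$. Then $\T(z,z_1)\T(z_1,z_2)=\Xi\,\T(z,z_2)$, where $\Xi$ is the spin holonomy of a small triangle. Thus $\Xi=\exp c(L)$, with $L$ smooth and $\wedge^2\nu^*$-valued, and
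\begin{equation}\label{hol}
L=\tfrac14\Omega_\nu(X,Y)+O\big((|X|+|Y|)^3\big).
\end{equation}

Let $\mathcal I$ be the ideal of functions generated by the components of $X,Y$ in case (i), and by those of $X_\nu,Y_\nu$ in cases (ii) and (iii). We claim that $L\in\mathcal I^2$. In case (i) this follows from \eqref{hol}. In the other cases, $\Xi$ is the holonomy of the projection of the triangle to the transversal. That projection has length $O(|X_\nu|+|Y_\nu|)$. In case (ii) this is because the connection is adapted, so the transverse velocity of a side is a smooth function which vanishes when its endpoints lie in one plaque. Hence $L=O((|X_\nu|+|Y_\nu|)^2)$, which proves the claim.

Now $c(L)^j$ has degree at most $2j$, and its component of degree $2j$ is $L^{\wedge j}$. So $\Xi_{[k]}\in\mathcal I^k$, and $\Xi_{[k]}$ agrees modulo $\mathcal I^{k+2}$ with the degree $k$ part of the exterior exponential of $L$. Therefore
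$$
\Xi_{[k]}=\sum_{|\beta|+|\beta'|=k}X^\beta Y^{\beta'}\psi_{\beta\beta'}(z,z_1,z_2),
$$
where only generators of $\mathcal I$ occur in the monomials, and by \eqref{hol},
\begin{equation}\label{taylor}
\sum_{|\beta|+|\beta'|=k} X^\beta Y^{\beta'}\psi_{\beta\beta'}(z,z,z)=\big(e^{\frac14\Omega_\nu(X,Y)}\big)_{[k]} .
\end{equation}
In case (iii) the $\psi_{\beta\beta'}$ depend only on $y,y_1,y_2$.

Moving $\T(z,z_1)$ past $c(e^J)$ replaces $e^J$ by its parallel translate. This is a form of the same degree, and it equals $e^J$ when $z_1=z$, or when $y_1=y$ in case (iii). By Lemma \ref{scalar}(a), the product kernel is therefore a finite sum of terms
$$
t^d\,c(e^I)c(e^{J'})c(e^{K})\,\T(z,z_2)\otimes\int\psi\,K_{(-i\pa_\xi)^\beta a_I}\,K_{(-i\pa_\xi)^{\beta'}b_J}\,dz_1,
$$
where $|J'|=|J|$, $|K|=|\beta|+|\beta'|$ and $d=|I|+|J|+|K|$.

By Lemma \ref{scalar}(b), the integral is some $K_r$. In case (i), $r\in S^{m+m',\ell+\ell'-d}$. In cases (ii) and (iii) only $\eta$-derivatives occur, so $r\in S^{m+m'-d,\ell+\ell'}$. The Clifford monomial has degree $d-2j$ for some $j\ge0$, so the term contributes $\pm t^{2j}r$ to the symbol in degree $d-2j$. By Lemma \ref{scalar}(a), this lies in the required class.

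At $t=0$ only the terms with $j=0$ remain, and for these the Clifford product is the exterior product. The functions $\psi$ are then evaluated on the diagonal. Substituting $X=-i\pa_\xi$ and $Y=-i\pa_{\xi'}$ in \eqref{taylor} gives the leading symbol.
\end{proof}

\begin{remark}\label{lens}
At scale II, a change of transverse coordinates moves the segment by $O(|y'-y|^2)$. So it multiplies $\T$ by $\exp c(L)$, with $L=O(|y'-y|^3)$. The same proof, with $b=1$, shows that this changes neither the class of a Getzler kernel nor its leading symbol.
\end{remark}

\section{Asymptotic pseudodifferential operators}

We begin with scale I. The estimates \eqref{est} are invariant under foliated changes of coordinates, so the symbol classes are defined on $T^*M$. Let $\exp$ be the exponential map of a connection on $TM$, and let $\T$ now denote parallel transport in $\E$ along its geodesics. Let $\alpha$ be a bump function on $M\times M$, equal to $1$ near the diagonal and supported close to it. Set
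$$
\theta^\alpha(a)u(z)=(2\pi t)^{-n}\iint_{T_zM\times T_z^*M}e^{-i\langle X,\xi\rangle/t}\sum_jt^jc(a_{[j]}(z,\xi,t))\,\bar u_z(X)\,dX\,d\xi ,
$$
where $\bar u_z(X)=\alpha(z,\exp_zX)\,\T(z,\exp_zX)\,u(\exp_zX)$.

\begin{definition}
An A$\Psi$DO at scale I is a family $\theta^\alpha(a)$, with $a$ in some $SC^{m,\ell}$, taken modulo flat symbols and negligible families.
\end{definition}

By Lemma \ref{scalar}(c), it does not depend on $\alpha$, and it determines the expansion of $a$. We may therefore shrink the support of $\alpha$ when convenient.

\begin{remark}\label{compare}
A symbol $\mathsf p(z,\xi,\sigma,t)$ in \cite{BH17} has an extra variable $\sigma\in T^*F$, with estimates of order $m$ in $\xi$ and of order $\ell$ in $\sigma$. Integrating out $\sigma$, as in \cite[\S2]{BH17}, shows that its quantization is $\theta^\alpha(\tilde{\mathsf p})$, where
$$
\tilde{\mathsf p}(z,\xi,t)=(2\pi)^{-p}\iint_{TF_z\times T^*F_z}e^{-i\langle Y,\omega\rangle}\,\mathsf p(z,\xi,\zeta+t\omega,t)\,\alpha(z,\exp_zY)\,dY\,d\omega .
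$$
The estimate of \eqref{osc} below applies to this integral. Since $\alpha=1$ near $Y=0$, it shows that $\tilde{\mathsf p}$ has the same expansion as $\mathsf p|_{\sigma=\zeta}$.

Conversely, every $a\in S^{m,\ell}$ is such a restriction. Take $\chi_1\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$, and $\chi_2\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,1]$. With $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$ and $a'=\chi_1(|\zeta|^2/\langle\eta\rangle^2)\,a$, put
$$
\mathsf p=\chi_1\big(|\zeta|^2/2\langle\eta\rangle^2\big)\,a'(z,\sigma,\eta,t)+\chi_2\big(\langle\sigma\rangle/\langle\xi\rangle\big)\,(a-a')(z,\xi,t).
$$
The required estimates hold because $\langle(\sigma,\eta)\rangle\asymp\langle\xi\rangle$ on the support of the first term, and $\langle\zeta\rangle\asymp\langle\xi\rangle\asymp\langle\sigma\rangle$ on that of the second.

Symbols with the same expansion are identified in \cite{BH17}, and by Borel's lemma smoothness at $t=0$ does not restrict the expansion. So for the Levi-Civita connection our A$\Psi$DOs are those of \cite{BH17}, and \eqref{star1} is their formula restricted to $\sigma=\zeta$.
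\end{remark}

We turn to scale II. Let $M$ be closed and $\Omega_\nu$ basic. Let $G$ be the holonomy or monodromy groupoid, with range and source maps $\br,\bs$. Assume that leafwise parallel transport defines an action $\gamma\mapsto\gamma^\E$ of $G$ on $\E$. For the monodromy groupoid this says only that $\nabla$ is flat along the leaves.

A chart $V\cong I^p\times I^p\times T$ of $G$ has coordinates $(x,x',y)$. It identifies the transversals of the foliated charts $U=\br(V)$ and $U'=\bs(V)$ with $T$. It also identifies $\E|_U$ and $\E|_{U'}$ with pull-backs of one bundle $S\otimes W$ on $T$.

\begin{definition}
An \emph{elementary operator} of type $(m,\ell)$ in $V$ is given by a Getzler kernel $\mathbf K_a$, with $a\in SC^{m,\ell}$, supported in a fixed compact subset of $U\times U'$. We require $\ell=-\infty$ unless $U=U'$ and $V$ is the corresponding neighborhood of the units. An A$\Psi$DO at scale II is a finite sum of elementary operators and a negligible family.
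\end{definition}

We identify $a_0(x,y,D_x,\eta)$ with its Schwartz kernel for the leafwise volume. This is a compactly supported distribution $a_0(\gamma,\eta)$ on $V$, with $\eta\in\nu^*_{\br(\gamma)}$ and with values in $(\wedge\nu^*\otimes\W)_{\br(\gamma)}$. The leading symbol of an A$\Psi$DO is the sum of these distributions. Since $G$ need not act faithfully, we regard the decomposition into elementary operators as part of the data. In \eqref{star2} the integral is convolution on $G$. There $\gamma_1$ acts on the values of $b_0$ by parallel transport, and on its covector argument by linear holonomy.

\section{The main theorems}

\begin{theorem}\label{mainI}
Let $F$ have bounded geometry, and work at scale I.
\begin{enumerate}
\item Use an adapted connection. For $a\in\hSC^{m,\ell}$ and $b\in\hSC^{m',\ell'}$ there are a bump function $\alpha'$ and a symbol $a\#b\in\hSC^{m+m',\ell+\ell'}$ with
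$$
\theta^\alpha(a)\,\theta^\alpha(b)=\theta^{\alpha'}(a\#b),\qquad(a\#b)_0=a_0\star b_0 .
$$
\item The inclusion $SC^{m,\ell}\#SC^{m',\ell'}\subset SC^{m+m',\ell+\ell'}$ holds for all bidegrees if and only if $\Omega_\nu$ is basic.
\item For the Levi-Civita connection, A$\Psi$DOs are closed under composition if and only if the leaves are totally geodesic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In a foliated chart, the map $\kappa(z,X)=\exp_z^{-1}(z+X)$ and its inverse in $X$ satisfy \eqref{flag}, because the connection is adapted. By Lemma \ref{scalar}(c) and (d), $\theta^\alpha(a)$ is locally a Getzler kernel in the same class and with the same leading symbol. The Jacobian and the parallel transport in $W$ are absorbed as smooth factors equal to $1$ on the diagonal. Conversely, a Getzler kernel of small support is $\theta^{\alpha'}(r)$, for any $\alpha'$ equal to $1$ on that support. Now apply Proposition \ref{local}(i) and a partition of unity. A flat symbol lies in $t^N\hSC^{m,\ell-N}$ for all $N$, so the product is well defined on A$\Psi$DOs.

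(2) If $\Omega_\nu$ is basic, use Proposition \ref{local}(ii). Conversely, take $a=\langle Y,\xi\rangle\in SC^{0,1}$ with $Y$ tangent to $F$, and $b=\langle X,\xi\rangle\in SC^{1,0}$. Then $(a_0\star b_0)_{[2]}=-\frac14\Omega_\nu(Y,X)$. This is independent of $\eta$, so it lies in $S^{-1,1}$ only if it is zero.

(3) If the leaves are totally geodesic, then the Levi-Civita connection is adapted and (1) applies. Otherwise, choose a point $z$ where the second fundamental form $\II$ is non-zero. Let $k\ge0$ be a smooth radial function on the fibers of $TF$, with compact support and $k(0)>0$. Its Fourier transform $a(\zeta)=\int k(Y)e^{i\langle Y,\zeta\rangle}dY$ has type $(0,-\infty)$. For small $t$, the operator $P=\theta^\alpha(a)$ is
$$
Pu(z)=\int_{TF_z}k(Y)\,\T(z,\exp_ztY)\,u(\exp_ztY)\,dY .
$$

For $Y,Y'\in TF_z$, put $z_1=\exp_zY$. Let $Y'_1\in TF_{z_1}$ be the $\nabla^F$-parallel translate of $Y'$, and set $\Phi(Y,Y')=\exp_z^{-1}\exp_{z_1}Y_1'$. In normal coordinates at $z$ the Christoffel symbols vanish at $z$, and $Y_1'=Y'+\II(Y,Y')+O(|Y|^2|Y'|)$. Hence
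\begin{equation}\label{Phi}
\Phi(Y,Y')=Y+Y'+\II(Y,Y')+O\big((|Y|+|Y'|)^3\big).
\end{equation}

For $\eta\in\nu_z^*$ and $u_z\in\E_z$, consider the test section
$$
u(z')=e^{i\langle\exp_z^{-1}z',\eta\rangle/t}\,\alpha(z,z')\,\T(z,z')^{-1}u_z .
$$
Then
$$
P^2u(z)=\iint k(Y)k(Y')\,e^{i\langle\Phi(tY,tY'),\eta\rangle/t}\,\Xi(tY,tY')\,u_z\,dY\,dY',
$$
where the holonomy $\Xi$ is smooth and $\Xi(0,0)=1$. By \eqref{Phi}, the phase is $t\langle\II(Y,Y'),\eta\rangle+O(t^2|\eta|)$. So the coefficient of $t^N$ in $P^2u(z)$ is a polynomial in $\eta$ of degree at most $N$, and its part of degree $N$ is
$$
\frac{i^N}{N!}\iint k(Y)k(Y')\,\langle\II(Y,Y'),\eta\rangle^N\,dY\,dY'\;u_z .
$$
This is not identically zero for any even $N$.

Suppose that $P^2$ were an A$\Psi$DO with symbol $r\in SC^{m,\ell}$. By Lemma \ref{scalar}(c), applied in $T_zM$, the expansion of $P^2u(z)$ would be that of $\sum_jt^jc(r_{[j]}(z,0,\eta,t))u_z$. Every coefficient of the latter is $O(\langle\eta\rangle^m)$. This is a contradiction for even $N>m$.
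\end{proof}

\begin{remark}
When $2p<n$, the failure in (3) can be seen for a fixed small $t$, independently of any convention about expansions. The kernel of $P^2$ at $z$ is a measure carried by the image of $\exp_z\circ\,\Phi$, which is a null set. By \eqref{Phi}, and since $k\geq0$ and $\Xi$ is close to $1$, this measure is non-zero off $\exp_z(TF_z)$. But the kernel of any $\theta^{\alpha'}(r)$ is smooth there. An example is the foliation by $x$-circles of $T^3$ with the metric $f(y)^2dx^2+dy_1^2+dy_2^2$, where $f$ is not constant.

The proof in \cite{BH17} replaces certain linear maps close to the identity by the identity when making estimates. This step is not valid for \eqref{est} unless those maps preserve $\nu^*$.
\end{remark}

\begin{theorem}\label{mainII}
Let $M$ be closed and $\Omega_\nu$ basic, let $G$ act on $\E$ as above, and work at scale II.
\begin{enumerate}
\item The product of A$\Psi$DOs of types $(m,\ell)$ and $(m',\ell')$ is an A$\Psi$DO of type $(m+m',\ell+\ell')$, with leading symbol \eqref{star2}.
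\item Elements of $C_c^\infty(G)$ have type $(0,-\infty)$. For vector fields $X$ on $M$ and $Y$ tangent to $F$, the operators $t\nabla_X$ and $\nabla_Y$ have types $(1,0)$ and $(0,1)$, and leading symbols $i\langle X,\eta\rangle$ and $\nabla_Y$.
\end{enumerate}
If $\Omega_\nu$ is not basic, then any algebra containing all the $t\nabla_X$ and $\nabla_Y$ contains a bundle endomorphism whose part of Clifford degree two is not $O(t^2)$. So it admits no Getzler rescaling.
\end{theorem}

\begin{proof}
(1) We may assume that the factors $P,Q$ are elementary. Take a fine partition of unity $\sum\chi_j^2=1$ on $M$, and write $PQ$ as the sum of the products $(\chi_i^2P\chi_j)(\chi_jQ\chi_k^2)$. By Lemma \ref{scalar}(c), each factor in such a product is of one of three kinds:
\begin{itemize}
\item it is negligible, because the two cutoffs have disjoint projections to $T$;
\item it lies in a chart of units, and is supported near one point of the diagonal;
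\item it has $\ell=-\infty$, and is supported near a pair of points with the same $y$.
\end{itemize}

A factor of the second kind may be rewritten in any foliated chart around that point. Indeed, if $\phi$ is the change of chart, then $\kappa(z,X)=\phi(z+X)-\phi(z)$ satisfies \eqref{flag}, so Lemma \ref{scalar}(d) and Remark \ref{lens} apply. For a factor of the third kind, the last statement of Lemma \ref{scalar}(d) lets us change the leaf coordinates at the source and the range independently. In both cases the leading symbol, as a distribution on $G$, is unchanged.

We may therefore use the same coordinates and frames near the support of $\chi_j$ for both factors. Transport the transverse coordinates and the frames to the two outer charts by holonomy. Both factors are then Getzler kernels on $\R^p\times T$, and Proposition \ref{local}(iii) applies. The product lies in the product of the two charts of $G$. It has $\ell=-\infty$ unless both factors are of the second kind. In these coordinates, leafwise composition is convolution on $G$, and $\gamma_1$ acts as the identity. This gives \eqref{star2}.

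(2) In a chart, an element of $C_c^\infty(G)$ has a symbol which is independent of $\eta$ and $t$ and rapidly decreasing in $\zeta$. The spin covariant derivative of $u$ at $y$ is the derivative of $\T(y,y')u(y')$ at $y'=y$. So the symbol of $t\nabla_X$ is
$$
i\langle X_\nu,\eta\rangle+it\langle X_F,\zeta\rangle+t\,\omega_W(X),
$$
where $\omega_W$ is the connection form of $W$. This lies in $S^{1,0}$. The symbol of $\nabla_Y$ is $i\langle Y,\zeta\rangle\in S^{0,1}$.

The last statement follows from
$$
[\nabla_Y,t\nabla_X]-t\nabla_{[Y,X]}=\tfrac t2c(\Omega_\nu(Y,X))+t\,\Omega_W(Y,X).\qedhere
$$
\end{proof}

\section{The transverse Dirac operator and its residue cocycle}

In this section we work at scale II. We assume that $F$ is Riemannian and transversely oriented, that the metric is bundle-like, and that $\nabla^\nu$ is the transverse Levi-Civita connection. The module $\E$ is $\mathbb Z_2$-graded, and $\nabla$ is Hermitian and even. We do not assume that $\Omega_W$ is basic. Let $R$ be the curvature of $\nu$, viewed as a skew matrix of two-forms. By the symmetry of the Riemann tensor, $\Omega_\nu(X,Y)=\langle RX,Y\rangle$.

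Let $e_1,\dots,e_q$ be a projectable orthonormal frame of $\nu$, and let $\mu$ be the mean curvature form of the leaves. Set
$$
\nabla^H_e=\nabla_e-\tfrac12\mu(e),\qquad D=\sum_ic(e^i)\nabla^H_{e_i}.
$$
This is the operator of \cite{BH17}. It is symmetric and of first order on a closed manifold, so it is essentially self-adjoint \cite{Ch}. For $f\in C_c^\infty(G)$, define
$$
d_Hf=\sum_ie^i\,[\nabla^H_{e_i},f],\qquad
\Theta=\sum_{i<j}e^i\wedge e^j\Big(\nabla_{[e_i,e_j]_F}+\Omega_W(e_i,e_j)-\tfrac12d\mu(e_i,e_j)\Big).
$$
The commutators are taken in charts of $G$, and $d_Hf$ is a smooth compactly supported section on $G$. The form $\Theta$ is nilpotent, so $e^{-s\Theta}$ is a leafwise differential operator.

\begin{proposition}\label{dirac}
The family $t^2D^2$ is an A$\Psi$DO of type $(2,1)$, with leading symbol $|\eta|^2+\Theta$. The family $t[D,f]$ is an A$\Psi$DO of type $(1,-\infty)$, with leading symbol $d_Hf$.
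\end{proposition}

\begin{proof}
In a chart, $D$ is the Dirac operator of $T$ twisted by the bundle whose fiber at $y$ is the space of sections of $W$ over the plaque. The twisting connection is induced by $\nabla^H$, and its curvature is $\Theta$. The proof of the Lichnerowicz formula \cite[Theorem 3.52]{BGV} is algebraic, so it applies here and gives
$$
D^2=-\sum_i\big(\nabla^H_{e_i}\nabla^H_{e_i}-\nabla^H_{\nabla^\nu_{e_i}e_i}\big)+c(\Theta)+\tfrac14\mathrm{scal}_T .
$$
Multiply by $t^2$ and use Theorem \ref{mainII}. The first term has leading symbol $|\eta|^2$, since $\Omega_\nu(e_i,e_i)=0$. The coefficients of $\Theta$ lie in $S^{0,1}$, so $t^2c(\Theta)$ has type $(2,1)$ and leading symbol $\Theta$. The other terms have type $(2,0)$ and leading symbol zero. Finally, $f$ commutes with $c(e^i)$ in a chart of $G$, so $[D,f]=c(d_Hf)$.
\end{proof}

Let $\cL=\{\gamma\in G:\br(\gamma)=\bs(\gamma)\}$ be the space of loops. For $\gamma\in\cL$, let $g$ be its linear holonomy. Write $\nu=\nu^g\oplus N$, where $\nu^g$ is the fixed space, and put $q_g=\dim\nu^g$.

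Take a chart $V$ around $\gamma$. Near $\br(\gamma)$, the transverse coordinates of $U$ and $U'$ are related by $y'=\varphi(y)$, where $\varphi$ is a local isometry of $T$ with differential $g$. The map $\br$ identifies $\cL$ locally with $\{\varphi(y)=y\}$. So $\cL$ is a union of manifolds of dimensions $p+q_g$, immersed in $M$. Let $d\gamma$ be the induced volume. For a form $\omega$, let $[\omega]_{\rm top}$ be its component in $\wedge^{q_g}(\nu^g)^*$.

\begin{lemma}\label{trace}
Let $P$ have type $(-\infty,-\infty)$ and leading symbol $a_0$, and set $\check a(\gamma,X)=(2\pi)^{-q}\int e^{-i\langle X,\eta\rangle}a_0(\gamma,\eta)\,d\eta$. Then
$$
\Str P=\int_\cL\int_N\str\Big(c\Big(\big[\check a(\gamma,(g-1)v)\wedge e^{\frac14\langle Rv,gv\rangle}\big]_{\rm top}\Big)\gamma^\E\Big)\,dv\,d\gamma+O(t).
$$
\end{lemma}

\begin{proof}
We may take $P$ elementary. Its kernel for the Riemannian volume is
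$$
t^{-q}\sum_jt^j\,c\big(k_{[j]}(x,x',y,(y'-y)/t,t)\big)\,\T(y,y'),
$$
where $k$ is smooth, is of Schwartz class in its fourth argument, and equals $\check a$ at $t=0$.

Restrict to the diagonal of $M$. After a partition of unity on $U\cap U'$, we have $y'=\varphi(y)$ for a single local isometry $\varphi$. The kernel must then be composed with the lift $\E_y\to\E_{\varphi(y)}$ of $\varphi$, which is $\gamma^\E$ at fixed points. Away from the fixed points the contribution is $O(t^\infty)$.

Near the fixed points write $y=\exp_{y_0}v$, with $y_0$ fixed by $\varphi$ and $v\in N$. Then $\varphi(y)=\exp_{y_0}gv$. Trivialize $S$ by radial parallel transport from $y_0$. The lift of $\varphi$ preserves the spin connection, so its spinor factor is independent of $v$. It is an element $\tilde g\in\mathrm{Spin}(N)$. The transport $\T(y,\varphi(y))$ becomes the holonomy $\exp c(L)$ of the triangle with vertices $y_0,y,\varphi(y)$. By \eqref{hol}, $L=\frac14\langle Rv,gv\rangle+O(|v|^3)$. As in Proposition \ref{local}, the part of degree $j$ of this holonomy is $O(|v|^j)$.

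Now substitute $tv$ for $v$. The integrand becomes
$$
t^{-q_g}\sum_jt^j\str\big(c(A_{[j]}(v,t))\,\gamma^\E\big).
$$
Since $g-1$ is invertible on $N$, both $A(v,t)$ and $t^{-1}(A(v,t)-A(v,0))$ decrease rapidly in $v$, uniformly in $t$. Moreover,
$$
A(v,0)=\check a(\gamma,(g-1)v)\wedge e^{\frac14\langle Rv,gv\rangle}.
$$
The supertrace on $S$ vanishes in Clifford degrees below $q$, and $\tilde g$ involves only generators from $N$. So only monomials containing all $q_g$ generators from $\nu^g$ contribute. The terms with $j<q_g$ therefore vanish, and the term with $j=q_g$ gives the formula.
\end{proof}

When its form part is restricted to $\nu^g$, the matrix $R$ commutes with $g$, so it splits as $R^0\oplus R^N$. Put $\widehat A(R)=\det^{1/2}\big(\frac{R/2}{\sinh(R/2)}\big)$. For $\omega\in C_c^\infty(G;\br^*(\wedge\nu^*\otimes\W))$, define
\begin{equation}\label{tau}
\tau(\omega)=\int_\cL\frac{(4\pi)^{-q_g/2}}{\det^{1/2}(1-g|_N)}\,
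\str\Bigg(c\Bigg(\bigg[\frac{\widehat A(R^0)\wedge\omega(\gamma)}{\det^{1/2}(1-g|_N\,e^{-R^N})}\bigg]_{\rm top}\Bigg)\gamma^\E\Bigg)d\gamma .
\end{equation}
The square roots are those with positive constant term.

\begin{proposition}\label{heat}
Let $B$ be an A$\Psi$DO of type $(m,-\infty)$ whose leading symbol $b$ does not depend on $\eta$. Then $Be^{-t^2D^2}$ is of trace class, its trace norm is $O(t^{-C})$ for some $C$, and
$$
\Str\big(Be^{-t^2D^2}\big)=\tau(b\,e^{-\Theta})+O(t).
$$
\end{proposition}

\begin{proof}
Put $A=t^2D^2$. We first construct a parametrix for $Be^{-sA}$ when $B$ is elementary in a chart $V$, with an arbitrary leading symbol $b$.

Let $\cH^m$ be the space of families $H(s)$, $0\le s\le1$, of elementary operators in $V$ with a fixed compact support, such that $s^jH(s)$ is bounded in type $(m-2j,-\infty)$ for every $j\ge0$. We use the same notation for their leading symbols. By Propositions \ref{local} and \ref{dirac}, $\cH^mA\subset\cH^{m+2}$. When $\ell=-\infty$, we may replace $\Lambda$ by $\langle\eta\rangle$ and $\varrho$ by $\langle\eta\rangle^{-1}$ in \eqref{est}. So by Taylor's formula, an element of $\cH^m$ with leading symbol zero lies in $t\cH^{m-1}$.

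On leading symbols we have
$$
\sigma\star(|\eta|^2+\Theta)=|\eta|^2\sigma+\mathcal N\sigma .
$$
Here $\mathcal N$ is a differential operator which maps $\cH^m$ to $\cH^{m+2}$ and raises the exterior degree by at least two. Put
$$
(J\sigma)(s)=\int_0^se^{-(s-s')|\eta|^2}\sigma(s')\,ds' .
$$
Then $J$ maps $\cH^{m+2}$ to $\cH^m$. This follows from $s^j\le2^j((s-s')^j+s'^j)$ and the estimates, valid for $0\le u\le1$,
$$
u^j|\pa_\eta^\beta\pa_y^{\beta'}e^{-u|\eta|^2}|\le C\langle\eta\rangle^{-2j-|\beta|}e^{-u|\eta|^2/2},\qquad\int_0^1e^{-u|\eta|^2/2}du\le C\langle\eta\rangle^{-2}.
$$
Given $E\in\cH^{m+2}$ with leading symbol $E_0$, the finite sum
$$
\sigma=\sum_{j\ge0}(-J\mathcal N)^j\big(e^{-s|\eta|^2}b+JE_0\big)\in\cH^m
$$
is therefore the unique solution of
\begin{equation}\label{model}
\pa_s\sigma+\sigma\star(|\eta|^2+\Theta)=E_0,\qquad\sigma(0)=b .
\end{equation}
Its support in $V$ is contained in the union of those of $b$ and $E_0$.

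Multiply $\mathbf K_\sigma$ by a fixed cutoff in $(y,y')$ which equals $1$ near $y=y'$ over these supports. This gives $H\in\cH^m$ with
$$
H(0)=B+tB',\qquad\pa_sH+HA=E+tE',
$$
where $B'$ has type $(m-1,-\infty)$ and $E'\in\cH^{m+1}$. Start with $E=0$, and correct the errors by the same construction $j-1$ more times. We obtain $H\in\cH^m$ with
$$
H(0)=B+t^jB_j,\qquad\pa_sH+HA=t^jE_j,
$$
where $B_j$ has type $(m-j,-\infty)$ and $E_j\in\cH^{m+2-j}$. The leading symbol of $H$ solves \eqref{model} with $E_0=0$. Differentiating $H(s)e^{-(1-s)A}$ in $s$ gives
$$
Be^{-A}=H(1)-t^jB_je^{-A}-t^j\int_0^1E_j(s)e^{-(1-s)A}ds .
$$
For large $j$, the kernels of $B_j$ and $E_j(s)$ are of class $C^{2n+2}$, with norms $O(t^{-C})$, where $C$ does not depend on $j$. The same bound then holds for their trace norms, and $\|e^{-sA}\|\le1$. So $Be^{-A}-H(1)$ has trace norm $O(t^{j-C})$. The operator $H(1)$ has type $(-\infty,-\infty)$.

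Now sum over the elementary pieces of $B$, so that $b$ is independent of $\eta$. Let $M_s(\eta)$ solve $\pa_sM_s+M_s\star|\eta|^2=0$ with $M_0=1$. After Fourier transformation, right multiplication by $|\eta|^2$ is the operator $-\sum_i(\pa_{X_i}-\frac14\langle RX,e_i\rangle)^2$. Mehler's formula \cite[\S4.2]{BGV} therefore gives
$$
\check M_1(X)=(4\pi)^{-q/2}\widehat A(R)\exp\Big(-\tfrac14\big\langle X,\tfrac R2\coth\tfrac R2\,X\big\rangle\Big).
$$
The form $M_s$ is even and holonomy invariant, so it commutes with $\Theta$. Hence the solution of \eqref{model} with $E_0=0$ is $b\,e^{-s\Theta}M_s$. By Lemma \ref{trace}, it remains to show that, with forms restricted to $\nu^g$,
$$
\int_N\check M_1((g-1)v)\,e^{\frac14\langle Rv,gv\rangle}dv=\frac{(4\pi)^{-q_g/2}\,\widehat A(R^0)}{\det^{1/2}(1-g|_N)\det^{1/2}(1-g|_N\,e^{-R^N})}.
$$

This is an identity of power series in a skew matrix $R^N$ commuting with $g$, so we may take $R^N$ real and small. Split $N$ into planes on which $g$ is the rotation by $\vartheta\in(0,2\pi)$ and $R^N$ is $\rho$ times the rotation by $\pi/2$. On such a plane, $|(g-1)v|^2=4\sin^2(\vartheta/2)|v|^2$ and $\langle Rv,gv\rangle=\rho\sin\vartheta\,|v|^2$. With $\chi=(\rho/2)/\sin(\rho/2)$, the plane contributes the factor
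$$
\frac\chi{4\pi}\int_{\R^2}\exp\Big(-\chi\sin\frac\vartheta2\,\sin\frac{\vartheta-\rho}2\,|v|^2\Big)dv=\frac1{2\sin\frac\vartheta2\cdot2\sin\frac{\vartheta-\rho}2},
$$
as required.
\end{proof}

For an operator $Q$, write $Q^{(j)}=\ad_{D^2}^jQ$. For $\mathbf j\in\mathbb N^k$, put
$$
B_{\mathbf j}=f_0[D,f_1]^{(j_1)}\cdots[D,f_k]^{(j_k)},\qquad
c_{\mathbf j}=\int_{0\le u_1\le\dots\le u_k\le1}\prod_i\frac{(-u_i)^{j_i}}{j_i!}\,du .
$$
The residue cocycle of \cite{CM95} is given by $\phi_0(f)=\Res_{w=0}w^{-1}\Str(f(1+D^2)^{-w})$ and, for even $k>0$, by
$$
\phi_k(f_0,\dots,f_k)=\sum_{\mathbf j}c_{\mathbf j}\,\Gamma\big(|\mathbf j|+\tfrac k2\big)\Res_{w=0}\Str\big(B_{\mathbf j}(1+D^2)^{-|\mathbf j|-k/2-w}\big).
$$
This is the cocycle which represents the Connes--Chern character in the local index theorem of \cite{CM95}. See \cite{K97,BH19} for the application of that theorem to the present spectral triple.

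\begin{theorem}\label{cocycle}
The supertraces above converge for large $\operatorname{Re}w$. They extend to $\operatorname{Re}w>-\frac12$, with at most a simple pole at $w=0$. For all even $k\ge0$ and all $f_i\in C_c^\infty(G)$, the cochain $\phi_k$ is given by \eqref{JLO}.
\end{theorem}

\begin{proof}
Put $d=|\mathbf j|+k/2$. By \eqref{star2} and holonomy invariance of the metric, $|\eta|^2$ commutes with every symbol which is independent of $\eta$. So Theorem \ref{mainII} and Proposition \ref{dirac} show that $t^{2d}B_{\mathbf j}$ is an A$\Psi$DO of type $(2d,-\infty)$, with leading symbol
$$
b_{\mathbf j}=f_0\,\ad_\Theta^{j_1}(d_Hf_1)\cdots\ad_\Theta^{j_k}(d_Hf_k).
$$
This vanishes for $2d>q$. By Proposition \ref{heat}, as $s\to0$,
$$
s^d\Str(B_{\mathbf j}e^{-sD^2})=\tau(b_{\mathbf j}e^{-\Theta})+O(s^{1/2}).
$$
The trace norm of $B_{\mathbf j}e^{-sD^2}$ is bounded by a power of $s^{-1}$ for $s\le1$, and is bounded for $s\ge1$. Hence
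$$
\Gamma(d+w)\Str\big(B_{\mathbf j}(1+D^2)^{-d-w}\big)=\int_0^\infty s^{d+w-1}e^{-s}\Str(B_{\mathbf j}e^{-sD^2})\,ds
$$
for large $\operatorname{Re}w$. The right side is $w^{-1}\tau(b_{\mathbf j}e^{-\Theta})$ plus a function holomorphic for $\operatorname{Re}w>-\frac12$. It follows that $\phi_k=\sum_{\mathbf j}c_{\mathbf j}\,\tau(b_{\mathbf j}e^{-\Theta})$, also when $k=0$.

Finally, $\sum_j\frac{(-u)^j}{j!}\ad_\Theta^j\omega=e^{-u\Theta}\omega\,e^{u\Theta}$. Substitute $s_i=u_{i+1}-u_i$, with $u_0=0$ and $u_{k+1}=1$. This turns the sum into \eqref{JLO}.
\end{proof}

\begin{example}
Both new kinds of terms in \eqref{JLO} can be non-zero.

First take the Hopf fibration $S^3\to S^2$, with its holonomy groupoid and the pulled back spinors. Let $f$ be the projection onto the $j$-th Fourier mode along the fibers. On its range, $\Theta$ is the curvature of a line bundle of degree $\pm j$. So $\phi_0(f)=\pm j$, and this comes entirely from the non-integrability of $\nu$.

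Next take the suspension flow of $-1$ on a flat torus $T^2$, with the trivial spin structure on $T^2$ and with the monodromy groupoid $M\rtimes\R$. Let $f$ be a function of the flow time, supported near $1$. Then only the four closed orbits of period one contribute, and $\phi_0(f)=\pm2if(1)$. This agrees with the supertrace of the lifted rotation on the harmonic spinors of $T^2$.
\end{example}

\appendix

\section{Proof of Lemma \ref{scalar}}

The identities in (a) follow by integration by parts. The inclusions follow from the Leibniz rule and \eqref{weights}.

For the other parts, let $a(z,v,\xi,t)$ satisfy \eqref{est} together with all its $v$-derivatives, and consider the oscillatory integral
\begin{equation}\label{osc}
r(z,\xi,t)=(2\pi)^{-n}\iint e^{-i\langle v,\omega\rangle}\,a(z,v,\xi+\delta\omega,t)\,b(z+v,\xi,t)\,dv\,d\omega .
\end{equation}
If $a$ does not depend on $v$, then $r$ is the symbol of the product of the operators with symbols $a$ and $b$. If $b=1$, then $K_r(z,X)=(2\pi)^{-n}\int e^{-i\langle X,\xi\rangle}a(z,X,\delta\xi,t)\,d\xi$.

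We claim that $r\in S^{m+m',\ell+\ell'}$. The shift $\xi\mapsto\xi+\delta\omega$ moves $(\varepsilon\zeta,\eta)$ by $t\omega$, and moves $\zeta$ by at most $|\omega|$. By Peetre's inequality, it changes $\Lambda$ and $\lambda$ by factors of at most $2\langle\omega\rangle$. A $t$-derivative which falls on $\delta\omega$ produces a factor $\omega$ and a $\xi$-derivative of $a$. At scale I this derivative gains at least $\lambda^{-1}=\varrho$. At scale II it is an $\eta$-derivative, and it gains $\Lambda^{-1}\le\varrho$.

So any derivative of the amplitude in $(z,\xi,t)$ is bounded by the required weight at $\xi$, times $\langle\omega\rangle^C$ for some $C$. Further derivatives in $v$ and $\omega$ satisfy the same bound, with the same exponent $C$. Integrate by parts with $\langle v\rangle^{-2n}(1-\Delta_\omega)^n$, and then with $\langle\omega\rangle^{-2j}(1-\Delta_v)^j$, where $2j>C+n$. The integral then converges absolutely. This proves the claim, and also the continuity of $r$ in $a$ and $b$.

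At $t=0$ and scale I we have $\delta=0$, so $r_0=a_0(z,0,\xi)\,b_0(z,\xi)$. At $t=0$ and scale II, the transverse integrations set $v_\nu=0$. What remains is formula \eqref{osc} on the plaque, with $(y,\eta)$ frozen.

(b) Write $\psi$ as the Fourier integral of the products $e^{i\langle w,z\rangle}e^{i\langle w_1,z_1\rangle}e^{i\langle w_2,z_2\rangle}$. Multiplication by $e^{i\langle w,z\rangle}$ has a symbol in $S^{0,0}$, whose seminorms grow polynomially in $w$. Since $\hat\psi$ decreases rapidly, the result follows from the continuity of \eqref{osc}.

(c) The first statement is \eqref{osc} with $b=1$. If $\chi$ vanishes for small $|X|$, write $\chi=(\chi|X|^{-2j})|X|^{2j}$ and use (a). For every $j$, this gives $a'\in t^{2j}S^{m,\ell-2j}$ at scale I, and $a'\in S^{m,\ell-2j}$ at scale II. If $\chi$ vanishes for small $|X_\nu|$, use $|X_\nu|^{2j}$ instead to get $a'\in t^{2j}S^{m-2j,\ell}$. At the point $\delta\xi$ we have $\Lambda=\langle t\xi\rangle$, and $t^{2j}\langle t\xi\rangle^{-2j}\le t^j\langle\xi\rangle^{-j}$. The last statement follows.

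(d) We use Kuranishi's device. By \eqref{flag} and Taylor's formula, $\kappa(z,X)=B(z,X)X$, where
$$
B=\begin{pmatrix}B_{FF}&B_{F\nu}\\0&B_{\nu\nu}\end{pmatrix},\qquad B_{\nu\nu}=\int_0^1\pa_{X_\nu}\kappa_\nu(z,X_F,sX_\nu)\,ds,
$$
and $B(z,0)=\pa_X\kappa(z,0)$. So $B$ is invertible on the support of $\chi$. Change variables by $\xi\mapsto B^T\xi$ in the integral defining $K_a$. Up to a smooth compactly supported factor, the new amplitude is
$$
a\big(\phi(z),\,C_1\zeta,\;C_2\eta+\varepsilon C_3\zeta,\,t\big),
$$
where the $C_i(z,X)$ are smooth, $C_1=(B_{FF}^T)^{-1}$ and $C_2=(B_{\nu\nu}^T)^{-1}$.

This substitution preserves $\Lambda$ and $\lambda$ up to constants. Derivatives in $(z,X)$ produce the operators $\zeta\pa_\zeta$, $\eta\pa_\eta$ and $\varepsilon\zeta\pa_\eta$, which preserve the estimates. A $\zeta$-derivative produces the extra term $\varepsilon\pa_\eta$, which gains $\varepsilon/\Lambda\le\lambda^{-1}$. At scale II, a $t$-derivative produces the extra term $\zeta\pa_\eta$, which costs $\lambda/\Lambda=\varrho$. So the amplitude satisfies \eqref{est}, and \eqref{osc} applies.

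The rules for the leading symbol follow by setting $t=0$. At scale II, the hypothesis on $\kappa_\nu$ ensures that $C_2$ does not depend on the leaf variables. Finally, at scale II a translation of $X_F$ by a smooth function $x_0(z)$ multiplies the symbol by $e^{\pm i\langle x_0(z),\zeta\rangle}$. This preserves $S^{m,-\infty}$. Translating in the source and the target of $\kappa$ reduces the last statement of (d) to the case already proved. \qed

\begin{thebibliography}{BGV92}

\bibitem[BH17]{BH17} M.-T. Benameur and J. L. Heitsch, {\em A symbol calculus for foliations}, J. Noncommut. Geom. {\bf 11} (2017) 1141--1194. References are to arXiv:1511.05697.

\bibitem[BH19]{BH19} M.-T. Benameur and J. L. Heitsch, {\em Atiyah covering index theorem for Riemannian foliations}, Trans. Amer. Math. Soc. {\bf 371} (2019) 5875--5897.

\bibitem[BGV92]{BGV} N. Berline, E. Getzler and M. Vergne, {\em Heat Kernels and Dirac Operators}, Springer, Berlin (1992).

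\bibitem[Bi86]{Bi86} J.-M. Bismut, {\em The Atiyah--Singer index theorem for families of Dirac operators: two heat equation proofs}, Invent. Math. {\bf 83} (1986) 91--151.

\bibitem[BlF90]{BF} J. Block and J. Fox, {\em Asymptotic pseudodifferential operators and index theory}, Contemp. Math. {\bf 105} (1990) 1--32.

\bibitem[Ch73]{Ch} P. Chernoff, {\em Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. {\bf 12} (1973) 401--414.

\bibitem[C86]{C86} A. Connes, {\em Cyclic cohomology and the transverse fundamental class of a foliation}, Pitman Res. Notes Math. Ser. {\bf 123} (1986) 52--144.

\bibitem[CM95]{CM95} A. Connes and H. Moscovici, {\em The local index formula in noncommutative geometry}, Geom. Funct. Anal. {\bf 5} (1995) 174--243.

\bibitem[G83]{Getz} E. Getzler, {\em Pseudodifferential operators on supermanifolds and the Atiyah--Singer index theorem}, Comm. Math. Phys. {\bf 92} (1983) 163--178.

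\bibitem[Go99]{Go99} A. Gorokhovsky, {\em Characters of cycles, equivariant characteristic classes and Fredholm modules}, Comm. Math. Phys. {\bf 208} (1999) 1--23.

\bibitem[HY19]{HY} N. Higson and Z. Yi, {\em Spinors and the tangent groupoid}, Doc. Math. {\bf 24} (2019); arXiv:1902.08351.

\bibitem[K97]{K97} Yu. Kordyukov, {\em Noncommutative spectral geometry of Riemannian foliations}, Manuscripta Math. {\bf 94} (1997) 45--73.

\bibitem[K99]{K99} Yu. Kordyukov, {\em Adiabatic limits and spectral geometry of foliations}, Math. Ann. {\bf 313} (1999) 763--783.

\bibitem[PW16]{PW} R. Ponge and H. Wang, {\em Noncommutative geometry and conformal geometry, II. Connes--Chern character and the local equivariant index theorem}, J. Noncommut. Geom. {\bf 10} (2016) 307--378.

\end{thebibliography}

\end{document}
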